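\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introquestion}[introtheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\h}{h}
\newcommand{\hh}{\widehat{\h}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
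\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kc}{K^{\mathrm{c}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Cyclotomic points in families of abelian varieties]{Cyclotomic points of bounded height\\ in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Silverman's specialization theorem compares the sections of a family of abelian varieties with the points of its fibres at parameters of large height. It gives no information at roots of unity.

We prove that, for an abelian scheme over an open subset of a torus, specialization at torsion points is surjective in bounded height. Away from a proper closed subset of the base, all cyclotomic points of bounded N\'eron--Tate height on these fibres come from finitely many sections over an isogenous torus.

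This extends the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier from finite covers to abelian schemes, and it bounds the number of such points uniformly in the fibre.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The comparison between the Mordell--Weil group of a family of abelian varieties and those of its members goes back to N\'eron. For a one-parameter family without constant part, Silverman proved that specialization is injective outside a set of parameters of bounded height \cite{Sil}. It is in general not surjective, since multisections can produce infinitely many fibres of larger rank, see for instance \cite{Sal}.

Roots of unity have height zero, so they lie outside the range of Silverman's theorem. Specialization at these parameters was studied by Dvornicich and Zannier for finite covers of a torus. They showed that such a cover has a dense set of cyclotomic points above torsion points only if it is birational to an isogeny \cite[Theorem~1]{DZ}. This controls the points lying on any given multisection of a family, but it does not say whether finitely many multisections account for the points of the fibres.

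To formulate this problem, let $K$ be a number field and $\Kc$ the field obtained by adjoining to it all roots of unity. Let $U$ be a dense open subset of the torus $\TT=\mathbb{G}_{\mathrm m}^n$ over $K$, and $\cA\to U$ an abelian scheme. Denote by $\hh$ the fibrewise N\'eron--Tate height of a symmetric and relatively ample line bundle on it.

\begin{introquestion}\label{q:main}
Let $B\ge0$. When $\zeta$ is a sufficiently general torsion point of $\TT$, does every point $P\in\cA_\zeta(\Kc)$ with $\hh(P)\le B$ come from a section of $\cA$ over an isogenous torus?
\end{introquestion}

The degree of $\zeta$ is unbounded and $\Kc$ has infinitely many elements of bounded height, so Northcott's theorem is of no help here.

The previous results that we know of are of two kinds. For a fixed abelian variety, Ribet proved that the torsion over $\Kc$ is finite \cite{Rib}, and Baker and Silverman proved that the remaining points have height bounded away from zero \cite{BS}, following the theorem of Amoroso and Dvornicich for the multiplicative group \cite{AD}. See \cite{Can} for a recent dynamical counterpart. These statements concern small values of $B$ and do not let the variety move. On the other hand, Loxton's theorem \cite{Lox} describes the cyclotomic integers whose conjugates are bounded by an arbitrary constant. It underlies \cite{DZ} and later applications such as \cite{IM}, but it does not apply to points of which only the height is bounded. To our knowledge, Question~\ref{q:main} was open already for elliptic surfaces.

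We answer it affirmatively for every abelian scheme and every $B$.

\begin{introtheorem}\label{thm:main}
For each $B\ge 0$ there are an integer $m\ge1$, a dense open subset $U_0\subset U$ and finitely many sections $s_1,\dots,s_k$ over $\Qb$ of the pullback of $\cA$ to $[m]^{-1}U_0$ with the following property. If $\zeta\in U_0(\Qb)$ is a torsion point and $P\in\cA_\zeta(\Kc)$ satisfies $\hh(P)\le B$, then $P=s_i(\xi)$ for some $i$ and some $\xi$ with $\xi^m=\zeta$.
\end{introtheorem}

For instance, the Legendre curves $y^2=x(x-1)(x-\zeta)$ have $j$-invariants of bounded height, and yet the infimum of the heights of their non-torsion points over $\QQ^{\mathrm{ab}}$ tends to infinity with the order of $\zeta$ (Example~\ref{ex:legendre}). In general, the number of cyclotomic points of height at most $B$ on $\cA_\zeta$ is bounded independently of the torsion point $\zeta$ (Corollary~\ref{cor:uniform}).

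Our method also gives the following version of cyclotomic Hilbert irreducibility in arbitrary relative dimension.

\begin{introtheorem}\label{thm:irregularity}
Let $Y$ be a geometrically integral quasi-projective variety over $K$ and $\pi\colon Y\to\TT$ a dominant morphism. Suppose that $Y(\Kc)$ contains a Zariski dense set of bounded Weil height whose image under $\pi$ consists of torsion points. Then the smooth projective models of the components of the geometric generic fibre of $\pi$ have trivial Albanese variety.
\end{introtheorem}

The bound on the height cannot be dropped, as shown by the product of $\TT$ with an elliptic curve of positive rank. Our proofs are not effective, and they give no description of the points on fibres with trivial Albanese variety.

\vspace{\baselineskip}

We now describe the argument. Suppose that a sequence of points $P_j\in\cA_{\zeta_j}(\Kc)$ of bounded height eventually leaves every multisection. As in \cite{AD,BS}, each suitable prime $p$ yields a congruence between $P_j$ and one of its conjugates, coming either from a Frobenius element or from inertia. We show that a typical such congruence costs a height of order $(\log p)/p$ and that these costs add up. The divergence of their sum is then a contradiction. Sums of local contributions of this shape appear in the work of Bombieri and Zannier on totally $p$-adic numbers \cite{BZ}.

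There are two difficulties. The first is that conjugation moves the parameter, so that congruent points lie on different abelian varieties and cannot be subtracted. The second is that the conjugates of $P_j$ may satisfy unknown algebraic relations, defining a variety whose dimension grows with the number of primes involved.

To deal with the second, we approximate the heights along the sequence by intersection numbers with a single nef hermitian line bundle. This variational idea is due to Lehmann and Xiao in the geometric setting \cite{LX}, and was applied to heights by Ben Yaacov and Hrushovski \cite{BH} and by Szachniewicz \cite{Sza}. We need a version relative to the torus, polarized by its canonical metrics in the manner of Moriwaki \cite{Mor}. The arithmetic Hodge index theorem then gives an inequality whose constants do not depend on the dimension (Section~\ref{sec:heights}).

This inequality turns the first difficulty into an advantage. The two abelian varieties in a congruence are isogenous modulo $p$ but not in characteristic zero, and this forces the two points to be orthogonal for a suitable degree pairing (Section~\ref{sec:geometric}). For the automorphisms that fix the parameter, we compare instead the isotypic decompositions of this pairing and of the N\'eron--Tate pairing. Both estimates are proved in Section~\ref{sec:galois}. After a study of torsion in Section~\ref{sec:torsion}, they are combined in Section~\ref{sec:main}.

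\section*{Conventions and notations}

Number fields are subfields of $\Qb$, and $\mu_m$ is the group of $m$-th roots of unity. We allow $n=0$, and we write $t=(t_1,\dots,t_n)$ for the coordinates of $\TT$ and $K(t)$ for its function field. A sequence of algebraic points of a variety is \emph{generic} if every proper closed subset contains only finitely many of its terms.

We denote by $\h$ the absolute logarithmic Weil height. For a place $w$ above a prime $p$ we normalize $|p|_w=p^{-1}$, and for points $P,Q$ of a projective space we set
\[
d_w(P,Q)=\frac{\max_{i,k}|P_iQ_k-P_kQ_i|_w}{\max_i|P_i|_w\,\max_i|Q_i|_w}.
\]
When $p$ is understood, $\Fr\colon\PP^r\to\PP^r$ is the map raising the coordinates to the $p$-th power.

We set $\lambda(p)=(\log p)/(p-1)$, and we call a set of primes \emph{sparse} if the sum of $\lambda(p)$ over it converges. By Chebotarev's theorem, the set of primes that split completely in $K$ is not sparse.

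We fix a nonprincipal ultrafilter on $\mathbb N$. Limits over an index $j$, and the expression ``for almost all $j$'', refer to it.

\numberwithin{equation}{section}

\section{Geometric results}\label{sec:geometric}

This section introduces the abelian varieties to which the problem can be reduced, together with the degree pairing in which our estimates are expressed.

\subsection{Twists of an abelian variety}

Let $A$ be an abelian variety over $K(t)$ or over $\Qb(t)$. For an integer $a\ge1$ and a torsion point $\eta$ of $\TT$, we denote by $A_{t^a}$ and $A_{\eta t}$ its pullbacks under $t\mapsto t^a$ and $t\mapsto\eta t$, and we call them \emph{twists} of $A$. We let $\Delta(A)$ be the reduced divisor of $\TT_{\Qb}$ along which $A$ has bad reduction. By the criterion of N\'eron--Ogg--Shafarevich \cite{ST}, it is an isogeny invariant and it commutes with smooth base change.

\begin{definition}
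We say that $A$ is \emph{moving} if $n\ge1$, it is simple over $\Qb(t^{1/m})$ for all $m\ge 1$, and the stabilizer of $\Delta(A)$ in $\TT$ is finite.
\end{definition}

The next reduction is proved in Appendix~\ref{sec:appendix}.

\begin{proposition}\label{prop:reduction}
For every $A$ there is $m\ge1$ such that $A$ is isogenous over $\Qb(t^{1/m})$ to a product of abelian varieties, each of which is either defined over $\Qb$ or is the base change of a moving abelian variety over $\Qb(u_1,\dots,u_{n'})$, for some multiplicatively independent monomials $u_1,\dots,u_{n'}$ in $t^{1/m}$.
\end{proposition}

\begin{lemma}\label{lem:nohom}
Let $A$ be moving. Then over $\Qb(t)$ we have $\Hom(A_{t^a},A_{t^b})=0$ if $a\ne b$, and $\Hom(A_{\eta t},A_{\eta't})=0$ if $\eta/\eta'$ does not stabilize $\Delta(A)$.
\end{lemma}

\begin{proof}
All these twists are simple, so it suffices to see that their divisors of bad reduction differ. This is clear in the second case. For the first, let $f$ be a reduced equation of $\Delta(A)$, which is not a monomial. Then $f(t^a)$ and $f(t^b)$ are reduced equations of the two divisors, and their Newton polytopes are not translates of each other.
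\end{proof}

\subsection{The degree pairing}\label{sec:pairing}

Let $R$ be a discrete valuation ring with fraction field $F$ of characteristic zero and residue field $k$. Let $X$ be an integral, flat and projective $R$-scheme of relative dimension $e\ge1$, and $N$ a $\QQ$-line bundle on $X$ that is nef on both fibres. In this subsection, abelian schemes over $R$ come with an embedding in a projective space for which $\cO(1)$ is symmetric.

Let $A$ be such an abelian scheme. For a morphism $f\colon X_k\to A_k$ and an irreducible component $Z$ of $X_k$, of multiplicity $m_Z$, set
\[
|f|_Z^2=\deg\big(f^*\cO(1)\cdot N^{e-1}\cdot[Z]\big)\qquad\text{and}\qquad |f|^2=\sum_Zm_Z|f|_Z^2 .
\]
By the theorem of the cube, these are positive semidefinite quadratic forms on $\Mor(X_k,A_k)$. We extend them to $\Mor(X_k,A_k)\otimes\RR$ and write $\langle\cdot,\cdot\rangle_Z$ and $\langle\cdot,\cdot\rangle$ for the associated pairings. The same formula on $X_F$ defines a quadratic form on the group of $R$-morphisms $x\colon X\to A$. By flatness the reduction $x\mapsto\ov x$ is an isometry, so we use the same notation for both.

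The first lemma says that the pairing only detects homomorphisms that exist in characteristic zero.

\begin{lemma}\label{lem:trace}
Let $x\colon X\to A$ and $x'\colon X\to A'$ be morphisms to abelian schemes over $R$. There is $\beta\in\Hom(A_F,A'_F)\otimes\QQ$ such that
\[
\langle\ov x,\psi\circ\ov x'\rangle=\Tr(\psi\circ\beta_k)\qquad\text{for all }\psi\in\Hom(A'_k,A_k).
\]
\end{lemma}

\begin{proof}
Represent $N^{e-1}$ by a $1$-cycle of $X_F$ with rational coefficients, and let $C$ be its pushforward to $A_F\times A'_F$ under $(x,x')$. On $A\times A$ consider the line bundle
\[
\Lambda=(\mathrm{pr}_1+\mathrm{pr}_2)^*\cO(1)\otimes\mathrm{pr}_1^*\cO(-1)\otimes\mathrm{pr}_2^*\cO(-1).
\]
Specialization commutes with Chern classes and proper pushforwards \cite[Section~20.3]{Ful}, so $2\langle\ov x,\psi\circ\ov x'\rangle$ is the degree of $(\mathrm{id}\times\psi)^*\Lambda$ on the specialization of $C$.

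We compute this degree in $l$-adic cohomology, for a prime $l$ invertible in $k$. The cohomology rings of the two geometric fibres of $A\times A'$ are identified compatibly with the specialization of cycles. The class of $(\mathrm{id}\times\psi)^*\Lambda$ lies in the K\"unneth summand $H^1\otimes H^1$, so it pairs only with the component of the class of $C$ in
\[
V_lA\otimes V_lA'(-1)\simeq\Hom(V_lA,V_lA'),
\]
the isomorphism being given by the polarization of $A$. Up to a fixed rational factor, the result is the trace of the composite of this component with $\psi$.

For the image of a smooth projective curve $\Gamma$ over $\ov F$, this component is induced, up to sign, by the homomorphism $A\to A^\vee\to\mathrm{Jac}(\Gamma)\to A'$. By linearity, the component of $C$ lies in $\Hom(A_{\ov F},A'_{\ov F})\otimes\QQ$. It is Galois invariant because $C$ is defined over $F$.
\end{proof}

The second lemma will provide the local terms of our height inequality.

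\begin{lemma}\label{lem:vertical}
Let $\varphi\colon X_k\to A_k$ be a morphism such that the closed subscheme $W=\varphi^{-1}(0)$ is a Cartier divisor of $X$, and set $V=X_k-W$. Let $L$ be a $\QQ$-line bundle on $X$ and $f\in\Mor(X_k,A_k)\otimes\RR$, and suppose that $\deg(L\cdot N^{e-1}\cdot[Z])=|f|^2_Z$ for every component $Z$. Then for all $s\in\RR$ we have
\[
\deg\big((2s^2L+s^4\cO(V))\cdot N^{e-1}\cdot[V]\big)\ge4s^3\langle f,\varphi\rangle-3s^4|\varphi|^2 .
\]
\end{lemma}

\begin{proof}
The divisor $V$ is effective. Its multiplicity along $Z$ is at most $m_Z$, with equality if $Z\not\subset W$. For every $Z$ we have $|f|_Z^2\ge2s\langle f,\varphi\rangle_Z-s^2|\varphi|^2_Z$, and the right-hand side is zero if $Z\subset W$. Hence
\[
\deg(L\cdot N^{e-1}\cdot[V])\ge\sum_{Z\not\subset W}m_Z|f|_Z^2\ge2s\langle f,\varphi\rangle-s^2|\varphi|^2 .
\]

Next, since $X_k$ is a principal divisor, we have
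\[
\cO(V)|_V\simeq\cO(-W)|_V=\cO(-W)/\cO(-X_k).
\]
The last sheaf is the ideal of $\varphi^{-1}(0)$ in $X_k$. The ideal of the origin of $A_k$ is generated by linear forms, so $\cO(V)\otimes\varphi^*\cO(1)$ is globally generated on $V$. Therefore
\[
\deg(\cO(V)\cdot N^{e-1}\cdot[V])\ge-\deg(\varphi^*\cO(1)\cdot N^{e-1}\cdot[V])\ge-|\varphi|^2 .
\]
The statement follows by adding these two bounds with coefficients $2s^2$ and $s^4$.
\end{proof}

\section{Heights along generic sequences}\label{sec:heights}

We now restate the problem in terms of sequences, and prove the inequality on which the rest of the paper is based (Proposition~\ref{prop:basic}).

\subsection{Sequences of bounded height}\label{sec:sequences}

Let $\Omega$ be the set of sequences in $\Kc$ of bounded height, two sequences being identified if they agree for almost all $j$. It is a field containing $\Kc$.

Fix a generic sequence $(\zeta_j)_j$ of torsion points of $\TT$. Its coordinates are algebraically independent elements of $\Omega$, which we identify with $t_1,\dots,t_n$. In this way $\Kc(t)\subset\Omega$. An $\Omega$-point of a variety over $\Kc(t)$ is called \emph{algebraic} if its residue field is algebraic over $K(t)$, and \emph{transcendental} otherwise. Both theorems of the introduction will follow from the next statement.

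\begin{theorem}\label{thm:algebraic}
For every abelian variety $A$ over $K(t)$, all points of $A(\Omega)$ are algebraic.
\end{theorem}

Let $A$ be an abelian variety over $K(t)$ of dimension $g\ge1$, embedded in $\PP^r$ by a symmetric line bundle. It spreads out to an abelian scheme $\cA\subset\PP^r_U$ over a dense open subset $U\subset\TT$. By the Silverman--Tate estimate \cite[Theorem~A]{Sil}, there is $c_0$ such that
\begin{equation}\label{eq:tate}
|\hh(P)-\h(P)|\le c_0
\end{equation}
for all $P\in\cA(\Qb)$ lying above a torsion point. Thus a point $x\in A(\Omega)$ is given by a sequence of points $x_j\in\cA_{\zeta_j}(\Kc)$ of bounded N\'eron--Tate height, and
\[
\hh(x)=\lim_j\hh(x_j)
\]
defines a positive semidefinite quadratic form on $A(\Omega)\otimes\QQ$. The same applies to the twists of $A$. The algebraic points form a countable subgroup of $A(\Omega)$, and a point is algebraic as soon as a nonzero multiple of it is.

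For a prime $\fq$ of a number field $K'$, let $R_\fq$ be the localization of $\cO_{K'}[t]$ at the prime ideal generated by $\fq$. It is a discrete valuation ring with fraction field $K'(t)$ and residue field $(\cO_{K'}/\fq)(t)$.

\begin{definition}
An odd prime $p$ is \emph{good} if it splits completely in $K$ and, for every prime $\fp\mid p$ of $K$, the closure of $A$ in $\PP^r_{R_\fp}$ is an abelian scheme. When $A$ is moving, we also require that $p$ does not divide the order of the stabilizer of $\Delta(A)$.
\end{definition}

All but finitely many completely split primes are good. If $K'\supset K$ and $\fq$ lies above a good prime, then the closure in $\PP^r_{R_\fq}$ of any twist of $A$ defined over $K'(t)$ is also an abelian scheme. Indeed, the substitutions $t\mapsto t^a$ and $t\mapsto\eta t$ send $R_\fp$ into $R_\fq$.

\subsection{Intersection numbers relative to the torus}

Fix a finite extension $K'\subset\Kc$ of $K$ and set $F=K'(t)$. Let $E\subset\Omega$ be a finitely generated extension of $F$ of transcendence degree $e\ge1$, and put $d=n+e$. A \emph{model} of $E$ is a normal, integral, flat and projective $\cO_{K'}$-scheme $\cX$ with function field $E$, on which $t$ defines a morphism to $(\PP^1)^n$. We write $\cX_F$ for the generic fibre of this morphism.

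We work with hermitian $\QQ$-line bundles on models, written additively and identified with their pullbacks to higher models. Such a bundle is \emph{nef} if its metric is a uniform limit of smooth metrics for which it is arithmetically nef, and we only consider differences of nef bundles. It is \emph{effective} if a positive multiple has a nonzero section of norm at most $1$. Arithmetic intersection numbers are divided by $[K':\QQ]$. They are nonnegative when $d$ of the factors are nef and the remaining one is nef or effective. We denote by $\ov 1$ the trivial bundle with the constant metric that gives every point height $1$.

Let $\ov M_i$ be the pullback under $t_i$ of $\cO(1)$ with its canonical metric, and set
\[
\bM_i=\ov M_1\cdots\ov M_i\qquad\text{and}\qquad\bM=\bM_n .
\]
Each $\ov M_i$ is nef. The canonical height of $\PP^1$ is zero, so by the projection formula \cite[Proposition~1.3]{Mor} every intersection number containing $\ov M_i^2$ vanishes. Note also that $\ov1\cdot\ov L_1\cdots\ov L_e\cdot\bM$ is the degree of $L_1\cdots L_e$ on $\cX_F$, which we denote by $(L_1\cdots L_e)_F$.

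We use two results from Arakelov geometry.
\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item\label{it:siu} If $\ov P,\ov Q$ are nef and $0<v<\ov P^{d+1}-(d+1)\ov P^d\ov Q$, then there is a nef $\ov N$ on some model such that $\ov P-\ov Q-\ov N$ is effective and $\ov N^{d+1}\ge v$.
\item\label{it:hodge} If $\ov N$ is nef and $N^d>0$ on $\cX_{K'}$, then $\ov L^2\ov N^{d-1}\le0$ for every $\ov L$ with $LN^{d-1}=0$ on $\cX_{K'}$.
\end{enumerate}
The first combines Yuan's bigness theorem \cite[Theorem~2.2]{Yua1} with the arithmetic Fujita approximation of Chen and Yuan \cite{Che,Yua2}. It passes from smooth metrics to ours by uniform approximation. The second is the arithmetic Hodge index theorem \cite[Theorem~1.3]{YZ}. We need analogues of both relative to the torus.

Write $\ov L'\preceq_i\ov L$ if $\ov L-\ov L'+s(\ov M_1+\dots+\ov M_i)$ is effective for some $s\ge0$, and set
\[
\vol_i(\ov L)=\sup\big\{\ov N^{d+1-i}\,\bM_i:\ov N\text{ is nef on some model and }\ov N\preceq_i\ov L\big\},
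\]
with the convention that $\sup\emptyset=0$. Products with $\bM_i$ and with nef classes are monotone for $\preceq_i$. In particular $\vol_i(\ov P-\ov Q)\le\ov P^{d+1-i}\bM_i<\infty$ when $\ov P$ and $\ov Q$ are nef.

\begin{lemma}\label{lem:siu}
For nef $\ov P,\ov Q$ we have $\vol_n(\ov P-\ov Q)\ge\big(\ov P^{e+1}-(e+1)\ov P^e\ov Q\big)\bM$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that, with $b=d+1-i$,
\[
\vol_i(\ov P-\ov Q)\ge\big(\ov P^{b}-b\,\ov P^{b-1}\ov Q\big)\bM_i\qquad\text{for all nef }\ov P,\ov Q .
\]
For $i=0$ this is \ref{it:siu}. Assume it for some $i<n$, and set
\[
v(s)=\vol_i(\ov P-\ov Q+s\ov M_{i+1})\qquad\text{and}\qquad a=\vol_{i+1}(\ov P-\ov Q).
\]
Let $s\ge1$ be an integer and $\ov N\preceq_i\ov P-\ov Q+s\ov M_{i+1}$ a nef class. Then $\ov N^{b-1}\bM_{i+1}\le a$, and the inductive hypothesis gives
\[
v(s-1)\ge\vol_i(\ov N-\ov M_{i+1})\ge\ov N^b\bM_i-ba .
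\]
Hence $v(s)\le v(s-1)+ba$, and so $v(s)\le v(0)+sba$. On the other hand, the inductive hypothesis for $\ov P+s\ov M_{i+1}$ and $\ov Q$ gives
\[
v(s)\ge sb\big(\ov P^{b-1}-(b-1)\ov P^{b-2}\ov Q\big)\bM_{i+1}+O(1).
\]
Letting $s\to\infty$ yields the statement for $i+1$.
\end{proof}

\begin{lemma}\label{lem:hodge}
Let $\ov N$ be nef with $(N^e)_F>0$. Then for every $\ov L$ we have
\[
\ov L^2\ov N^{e-1}\bM\le2\,(LN^{e-1})_F\,\frac{\ov L\,\ov N^e\bM}{(N^e)_F}.
\]
\end{lemma}

\begin{proof}
For an integer $s\ge1$ the class $\ov N_s=\ov N+s(\ov M_1+\dots+\ov M_n)$ is nef, and $N_s^d>0$. Set $a_s=LN_s^{d-1}/N_s^d$. Applying \ref{it:hodge} to $\ov L-a_s\ov N_s$ and using $\ov N_s^{d+1}\ge0$, we get
\[
\ov L^2\ov N_s^{d-1}\le2a_s\,\ov L\,\ov N_s^d .
\]
Divide by $s^n$ and let $s\to\infty$. The coefficients of $s^n$ in $\ov N_s^{d-1}$ and $\ov N_s^d$ are $\frac{(d-1)!}{(e-1)!}\ov N^{e-1}\bM$ and $\frac{d!}{e!}\ov N^e\bM$, and the higher ones contribute zero. Moreover $a_s$ tends to $\frac ed(LN^{e-1})_F/(N^e)_F$. This gives the inequality.
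\end{proof}

\subsection{Approximating the height}

On any model $\cX$, the inclusion $E\subset\Omega$ determines points $y_j\in\cX(\Kc)$ for almost all $j$. They have bounded height, and each proper closed subset of $\cX_{K'}$ is avoided by almost all of them. Hence
\[
\h(\ov L)=\lim_j\h_{\ov L}(y_j)
\]
is a linear form, nonnegative on effective classes and on nef classes. We have $\h(\ov1)=1$. Since the $\zeta_j$ are torsion points, we also have $\h(\ov M_i)=0$ for all $i$.

\begin{proposition}\label{prop:approx}
Let $\mathcal L$ be a finite set of hermitian $\QQ$-line bundles on models of $E$, and $\varepsilon>0$. There is a nef $\ov N$ on some model with $(N^e)_F>0$ and
\[
\bigg|\frac{\ov L\,\ov N^e\bM}{(N^e)_F}-\h(\ov L)\bigg|\le\varepsilon\qquad\text{for all }\ov L\in\mathcal L .
\]
\end{proposition}

\begin{proof}
We may assume that $\mathcal L$ contains $\ov1$ and is stable under change of sign. Choose a nef $\ov D$ with $\ov D^{e+1}\bM>0$ such that $\ov D+\ov L$ is nef for all $\ov L\in\mathcal L$. For $\delta>0$ consider the linear form
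\[
\h_\delta(\ov L)=\h(\ov L)+\delta\,\ov L\,\ov D^e\bM ,
\]
which is monotone for $\preceq_n$.

Let $\ov N$ be nef and $m>(e+1)\ov N\,\ov D^e\bM/\ov D^{e+1}\bM$ a rational number. By Lemma~\ref{lem:siu} there is a nef $\ov N'$ with $\ov N+\ov N'\preceq_nm\ov D$. Replacing the factors $\ov N$ one at a time gives $\ov N^a\ov D^{e+1-a}\bM\le m^a\ov D^{e+1}\bM$. Hence there is $c_\delta$, independent of $\ov N$ and of its model, such that
\begin{equation}\label{eq:mixed}
\ov N^a\ov D^{e+1-a}\bM\le c_\delta\h_\delta(\ov N)^a\qquad\text{for }0\le a\le e+1 .
\end{equation}
In particular the number
\[
\rho=\sup\big\{\ov N^{e+1}\bM/\h_\delta(\ov N)^{e+1}:\ov N\text{ nef},\ \ov N^{e+1}\bM>0\big\}
\]
is finite and positive.

Let $\theta>0$ be a small rational number, and choose a nef $\ov N$ with
\[
1\le\h_\delta(\ov N)\le2\qquad\text{and}\qquad\ov N^{e+1}\bM\ge(\rho-\theta^2)\h_\delta(\ov N)^{e+1}.
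\]
For $\ov L\in\mathcal L$, apply Lemma~\ref{lem:siu} to $\ov P=\ov N+\theta(\ov D+\ov L)$ and $\ov Q=\theta\ov D$. Since $\ov D\pm\ov L$ are nef, the terms of higher order in $\theta$ are controlled by \eqref{eq:mixed}, and we obtain
\[
\ov N^{e+1}\bM+(e+1)\theta\,\ov L\,\ov N^e\bM-O(\theta^2)\le\vol_n(\ov N+\theta\ov L)\le\rho\h_\delta(\ov N+\theta\ov L)^{e+1}.
\]
The second inequality follows from the definition of $\rho$ and the monotonicity of $\h_\delta$. The implied constant may depend on $\delta$, but not on $\theta$ or $\ov N$. Expanding the right-hand side and using both $\ov L$ and $-\ov L$, we deduce that
\[
\ov L\,\ov N^e\bM=\rho\h_\delta(\ov N)^e\h_\delta(\ov L)+O(\theta).
\]
For $\ov L=\ov1$ the left-hand side is $(N^e)_F$, which is thus positive for small $\theta$. The quotient in the statement then equals $\h_\delta(\ov L)/\h_\delta(\ov1)+O(\theta)$. We conclude by taking first $\delta$ and then $\theta$ small enough.
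\end{proof}

\subsection{The basic inequality}

Let $\fq$ be a prime of $K'$ above a good prime $p$, with uniformizer $\varpi$, and set
\[
\lambda_\fq=\frac{\log\#(\cO_{K'}/\fq)}{[K':\QQ]}.
\]

\begin{definition}\label{def:congruence}
A \emph{congruence at $\fq$} is a pair of points $u\in A_1(\Omega)$ and $u'\in A_2(\Omega)$, on twists of $A$ defined over $F$, satisfying one of the following conditions for almost all $j$ and all places $w\mid\fq$ of $\Kc$:
\begin{enumerate}[leftmargin=*]
\item the special fibres of $A_1$ and $A_2$ over $R_\fq$ coincide, and $d_w(u_j,u_j')\le|\varpi|_w$;
\item $\Fr$ induces an isogeny from the special fibre of $A_1$ onto that of $A_2$, and $d_w(\Fr u_j,u_j')\le|\varpi|_w$.
\end{enumerate}
\end{definition}

Suppose that a point $u\in A_1(E)$ extends to a morphism $\cX\to\PP^r$. It then gives a morphism from $X=\cX\times_{(\PP^1)^n}\operatorname{Spec}R_\fq$ to the abelian scheme extending $A_1$. Any nef $\ov N$ on $\cX$ thus puts us in the situation of Section~\ref{sec:pairing}, and $|u|^2=(u^*\cO(1)\cdot N^{e-1})_F$ does not depend on $\fq$. The \emph{defect} of a congruence is the morphism $\varphi=\ov u'-\ov u$ in the first case, and $\varphi=\ov u'-\Fr\circ\,\ov u$ in the second.

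\begin{proposition}\label{prop:basic}
Suppose given finitely many congruences, and finitely many elements of groups $A'(\Omega)\otimes\QQ$ with $A'$ a twist of $A$ over $F$, at least one of them transcendental. Let $E\subset\Omega$ be a finitely generated extension of $F$ over which all these data are defined, and let $\varepsilon>0$. There are a model of $E$ on which the data extend to morphisms, and a nef $\ov N$ on it, with the following properties.
\begin{enumerate}[leftmargin=*]
\item Each given transcendental element $x$ satisfies $|x|>0$.
\item Let $x$ be one of the given elements, and choose some of the given congruences, at distinct primes $\fq$, with defects $\varphi_\fq$. For each of these primes let $s_\fq\in[-1,1]$, and let $f_\fq$ be a real combination of morphisms with the same source and target as $\varphi_\fq$, such that $|f_\fq|_Z=|\ov x|_Z$ for every component $Z$. Then
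\begin{equation}\label{eq:basic}
\sum_\fq\lambda_\fq\big(4s_\fq^3\langle f_\fq,\varphi_\fq\rangle-3s_\fq^4|\varphi_\fq|^2\big)\le2\big(\hh(x)+\varepsilon\big)|x|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

In the applications, $f_\fq$ will be either $\ov x$ or $p^{-1/2}\Fr\circ\,\ov x$.

\begin{proof}
For each given $x$, represent a positive multiple $mx$ by an $E$-point and set
\[
\ov L_x=m^{-2}(mx)^*\ov{\cO(1)},
\]
where $\cO(1)$ has the Fubini--Study metric and the model is such that $mx$ is a morphism to $\PP^r$. This class is nef. By \eqref{eq:tate}, we can take $m$ so large that $\h(\ov L_x)\le\hh(x)+\varepsilon/2$.

For each given congruence $(u,u')$ at $\fq$, let $W$ be the closed subscheme of the fibre above $\fq$ where $u'$ agrees with $u$, or with $\Fr\circ\,u$, as a map to $\PP^r$. After blowing up and normalizing, we may assume that all these subschemes are Cartier divisors. Let $V$ be the fibre above $\fq$ minus $W$, and $\ov V$ the bundle $\cO(V)$ with the trivial metric. Definition~\ref{def:congruence} says that, at every place above $\fq$, the point $y_j$ has the same intersection multiplicity with $W$ as with the whole fibre. Hence $\h(\ov V)=0$.

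Apply Proposition~\ref{prop:approx} to the classes $\ov L_x$ and $\ov V$. Since $N$ is nef and big on $\cX_F$, it gives positive degree to the pullback of $\cO(1)$ under any morphism with image of positive dimension. This proves (1).

For (2), we may assume by continuity that the $s_\fq$ are rational. Set
\[
\ov L=\ov L_x+\sum_\fq s_\fq^2\ov V_\fq .
\]
We have $(LN^{e-1})_F=|x|^2$. As $|s_\fq|\le1$, the approximation can be taken so fine that $\ov L\,\ov N^e\bM/(N^e)_F\le\hh(x)+\varepsilon$ for all our choices. By Lemma~\ref{lem:hodge}, the right-hand side of \eqref{eq:basic} is then at least
\[
\ov L^2\ov N^{e-1}\bM=\ov L_x^2\ov N^{e-1}\bM+\sum_\fq(2s_\fq^2\ov L_x+s_\fq^4\ov V_\fq)\,\ov V_\fq\,\ov N^{e-1}\bM .
\]
The first term on the right is nonnegative. The summand at $\fq$ is $\lambda_\fq$ times a degree on $V_\fq$. Because of the factor $\bM$, this degree is computed above the generic point of $(\PP^1)^n$ modulo $\fq$, that is, over $R_\fq$. There $W=\varphi_\fq^{-1}(0)$, and Lemma~\ref{lem:vertical} gives the required lower bound.
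\end{proof}

\section{The contribution of the primes}\label{sec:galois}

We now produce congruences from the Galois action and insert them in Proposition~\ref{prop:basic}. In this section and the next, we assume that $A$ is moving or that $n=0$.

\subsection{Three types of primes}\label{sec:types}

The abelian group of sequences in $\Gal(\Kc/K)$ acts on $\Omega$ termwise, and we denote by $H$ the stabilizer of $t$. It acts on $A(\Omega)$. More generally, if $\gamma t=t^a$ or $\gamma t=\eta t$, then $\gamma$ maps $A(\Omega)$ to the $\Omega$-points of the corresponding twist. These maps preserve $\hh$ and transcendence.

Let $x\in A(\Omega)$, and let $c_j$ be the least positive integer such that $\zeta_j$ and $x_j$ are defined over $K_j=K(\mu_{c_j})$. Let $p$ be a good prime. At every place $w\mid p$, the ring of integers of the completion of $K_j$ is $\ZZ_p[\mu_{c_j}]$.

If $p\nmid c_j$, let $\gamma_{p,j}\in\Gal(K_j/K)$ be the Frobenius element, which acts on $\mu_{c_j}$ as the $p$-th power. Then $\gamma_{p,j}\zeta_j=\zeta_j^p$ and
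\begin{equation}\label{eq:frob}
d_w(\Fr P,\gamma_{p,j}P)\le p^{-1}\qquad\text{for all }P\in\PP^r(K_j)\text{ and }w\mid p .
\end{equation}

If $p\mid c_j$, the extension $K_j/K(\mu_{c_j/p})$ is cyclic of degree $p$ or $p-1$, and it is totally ramified above $p$. Let $\gamma_{p,j}$ be a generator of its Galois group. By the minimality of $c_j$, it does not fix the pair $(\zeta_j,x_j)$. Its powers multiply each element of $\mu_{c_j}$ by a $p$-th root of unity, so
\begin{equation}\label{eq:inertia}
d_w(P,\gamma_{p,j}^iP)\le p^{-1/(p-1)}\qquad\text{for all }P\in\PP^r(K_j),\ i\in\ZZ\text{ and }w\mid p .
\end{equation}
The same bound for the coordinates of $\zeta_j$ shows that $\gamma_{p,j}\zeta_j/\zeta_j\in\mu_p^n$.

Extend each $\gamma_{p,j}$ to $\Kc$ and set $\gamma_p=(\gamma_{p,j})_j$. Every good prime $p$ is of exactly one of the following types with respect to $x$.
\begin{enumerate}[leftmargin=*,label=\Roman*.]
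\item $p\nmid c_j$ for almost all $j$. Then $\gamma_pt=t^p$.
\item $p\mid c_j$ for almost all $j$, and $\gamma_pt=\eta_pt$ for a point $\eta_p$ of order $p$.
\item $p\mid c_j$ for almost all $j$, and $\gamma_p\in H$. Then $\gamma_px\ne x$.
\end{enumerate}

We will always take $K'=K(\mu_m)$, with $m$ a product of distinct good primes. If $p\nmid m$, then $p$ is unramified in $K'$, the bound \eqref{eq:frob} gives congruences at all $\fq\mid p$, and $\sum_{\fq\mid p}\lambda_\fq=\log p$. If $p\mid m$, then the ramification index is $p-1$, the bound \eqref{eq:inertia} gives congruences at all $\fq\mid p$, and $\sum_{\fq\mid p}\lambda_\fq=\lambda(p)$.

\begin{definition}
Let $\ell$ be a good prime. A point $x\in A(\Omega)$ is \emph{$\ell$-adically small} if every element of $\ZZ[H]x$ can be written as $u'-u$, where $u,u'\in A(\Omega)$ satisfy $d_w(u_j,u_j')\le\ell^{-1/(\ell-1)}$ for almost all $j$ and all $w\mid\ell$.
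\end{definition}

Suppose that $z=u'-u$ is such a difference, that $\ell\mid m$, and that the congruences $(u,u')$ at the primes above $\ell$ and an element $y\in A(\Omega)\otimes\QQ$ are among the data of Proposition~\ref{prop:basic}. Taking $f_\fq=\ov y$ and $s_\fq=3/4$ for all $\fq\mid\ell$ in \eqref{eq:basic} gives
\begin{equation}\label{eq:small}
\lambda(\ell)\Big(\frac{27}{16}\langle y,z\rangle-\frac{243}{256}|z|^2\Big)\le2\big(\hh(y)+\varepsilon\big)|y|^2 .
\end{equation}
If $\langle y,z\rangle\ge\frac34|z|^2$, the left-hand side is at least $\lambda(\ell)|z|^2/4$. Thus an element that is close to $z$ for the degree pairing cannot have very small height.

\subsection{Primes of types I and II}

\begin{proposition}\label{prop:I-II}
Let $x\in A(\Omega)$ be transcendental, and let $S$ be a finite set of good primes that are all of type~I or all of type~II for $x$. If $n=0$, assume moreover that $x$ is $\ell$-adically small and that all primes in $S$ exceed $\max\{\ell,128g^2\hh(x)/\lambda(\ell)\}$. Then
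\[
\sum_{p\in S}\frac{\log p}p\le1024\,\hh(x).
\]
\end{proposition}

\begin{proof}
For $T\subset S$ set $x_T=\big(\prod_{p\in T}\gamma_p\big)x$. This is a transcendental point of height $\hh(x)$ on a twist $A_T$. For type~I we have $A_T=A_{t^a}$ with $a=\prod_{p\in T}p$. For type~II we have $A_T=A_{\eta t}$ with $\eta=\prod_{p\in T}\eta_p$, because $\gamma_p$ fixes $\eta_{p'}$ for distinct $p,p'\in S$. We take $m=\prod_{p\in S}p$ for type~II. For type~I we take $m=1$ if $A$ is moving, and $m=\ell$ if $n=0$.

Regard the subsets of $S$ as the vertices of a cube, and consider an edge joining $T$ to $T'=T\cup\{p\}$. By \eqref{eq:frob} or \eqref{eq:inertia}, the pair $(x_T,x_{T'})$ is a congruence at every $\fq\mid p$. Indeed, for type~II the special fibres coincide because $\eta_p$ reduces to $1$. For type~I the special fibre of $A_T$ is defined over $\mathbb F_p(t)$, so that of $A_{T'}$ is its Frobenius twist.

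Apply Proposition~\ref{prop:basic} to these points and congruences, with a small $\varepsilon$. When $n=0$ we include finitely many further data, specified below and independent of $\ov N$. For an edge as above and $\fq\mid p$, write the defect as $\varphi=v'-v$, where $v'=\ov x_{T'}$, and $v=\Fr\circ\,\ov x_T$ for type~I and $v=\ov x_T$ for type~II. We claim that
\begin{equation}\label{eq:defect}
|\varphi|\ge\tfrac14\max\{|v|,|v'|\}.
\end{equation}

If $A$ is moving, Lemmas~\ref{lem:nohom} and~\ref{lem:trace} give $\langle v,v'\rangle=0$, and the claim follows.

Suppose that $n=0$, so that $p$ is of type~I. Let $\Ver$ be the Verschiebung of the reduction $A_k$ of $A$ at $\fq$. It multiplies the polarization by $p$ and satisfies $\Ver\circ\Fr=p$. Hence $\langle v,v'\rangle=\langle\ov x_T,\Ver\circ\,\ov x_{T'}\rangle$. Let $\psi$ be the orthogonal projection of $\Ver$ to the subspace $\End(A_{K'})\otimes\QQ$ of $\End(A_k)\otimes\QQ$, for the positive definite form $\Tr(\alpha\beta^\dagger)$ given by the Rosati involution. This subspace is stable under $\dagger$, so Lemma~\ref{lem:trace} yields
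\[
\langle v,v'\rangle=\langle x_T,\psi x_{T'}\rangle .
\]
Moreover $\Tr(\psi\psi^\dagger)\le\Tr(\Ver\Ver^\dagger)=2gp$, so the class $2gp\,\cO(1)-\psi^*\cO(1)$ is nef on $A$. The element $y=p^{-1}\psi x_{T'}$ therefore satisfies
\[
\hh(y)\le\frac{2g}p\,\hh(x)\qquad\text{and}\qquad|y|^2\le\frac{2g}p\,|v'|^2 .
\]
The further data are these elements $y$, and the congruences above $\ell$ that express the points $x_T\in\ZZ[H]x$ as differences.

If \eqref{eq:defect} fails, then $|v'|\le\frac43|v|$ and $\langle v,v'\rangle\ge\frac34|v|^2$. As $|v|^2=p|x_T|^2$, we get $|y|^2\le4g|x_T|^2$ and $\langle y,x_T\rangle\ge\frac34|x_T|^2$. Now \eqref{eq:small} with $z=x_T$ gives
\[
\frac{\lambda(\ell)}4\le8g\Big(\frac{2g}p\,\hh(x)+\varepsilon\Big).
\]
For $\varepsilon<\lambda(\ell)/(64g)$ this contradicts the lower bound on $p$, and the claim is proved.

We now assign the edge to $T$ if $|v|\ge|v'|$, and to $T'$ otherwise. This does not depend on the choice of $\fq\mid p$. If it is assigned to $T'$, then $\langle v',\varphi\rangle\ge|\varphi|^2/2$. With $f=v'$ and $s=1/2$, the bound \eqref{eq:defect} gives
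\[
4s^3\langle f,\varphi\rangle-3s^4|\varphi|^2\ge\frac{|\varphi|^2}{16}\ge\frac{|x_{T'}|^2}{256}.
\]
If it is assigned to $T$ and is of type~II, then $f=v$ and $s=-1/2$ give in the same way the lower bound $|x_T|^2/256$. If it is assigned to $T$ and is of type~I, then $f=p^{-1/2}v$ and $s=-p^{-1/2}/2$ give
\[
4s^3\langle f,\varphi\rangle-3s^4|\varphi|^2\ge\frac{|\varphi|^2}{16p^2}\ge\frac{|x_T|^2}{256p}.
\]

Let $S_T\subset S$ be the set of directions of the edges assigned to a vertex $T$. Applying \eqref{eq:basic} to $x_T$ and dividing by $|x_T|^2>0$, we obtain
\[
\frac1{256}\sum_{p\in S_T}\frac{\log p}p\le2\big(\hh(x)+\varepsilon\big).
\]
Each $p\in S$ belongs to $S_T$ for exactly half of the vertices. The statement follows by averaging over $T$ and letting $\varepsilon\to0$.
\end{proof}

\subsection{Primes of type III}

For these primes the congruent points lie on the same abelian variety, and the defect may be much shorter than the points themselves. We therefore argue differently.

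\begin{proposition}\label{prop:III}
Let $z\in A(\Omega)$ be $\ell$-adically small, and suppose that every nonzero element of $\ZZ[H]z$ is transcendental. Then the set of primes of type~III for $z$ is sparse.
\end{proposition}

\begin{proof}
Let $S$ be a nonempty finite set of such primes. The automorphisms $\gamma_p$, $p\in S$, generate a finite abelian group $G$ of automorphisms of $\ZZ[H]z$. Let $\pi_p\in\QQ[G]$ be the average of the powers of $\gamma_p$, and for $T\subset S$ set
\[
\pi_T=\prod_{p\in T}(1-\pi_p)\prod_{p\in S\setminus T}\pi_p\qquad\text{and}\qquad\lambda(T)=\sum_{p\in T}\lambda(p).
\]
The $\pi_T$ are idempotents with sum $1$, whose images are orthogonal for every $G$-invariant quadratic form. Put
\[
C=64\big(4\hh(z)+1\big),\qquad\Pi=\sum_{\lambda(T)\le C}\pi_T\qquad\text{and}\qquad z_p=z-\gamma_pz .
\]
Each $z_p$ is nonzero, hence transcendental, and $\hh(z_p)\le4\hh(z)$.

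Let $m$ be the product of the primes in $S\cup\{\ell\}$ and $0<\varepsilon\le1$. Apply Proposition~\ref{prop:basic} to the elements $\sigma z_p$ and $\sigma\Pi z_p$, for $\sigma\in G$ and $p\in S$. As congruences take the pairs $(\gamma_q^i\sigma z_p,\sigma z_p)$ above each $q\in S$, given by \eqref{eq:inertia}, and those above $\ell$ that express each $\sigma z_p$ as a difference. On $\QQ[G]z_p$ consider the $G$-invariant form
\[
\|y\|^2=\sum_{\sigma\in G}|\sigma y|^2 .
\]

Fix $p\in S$ and integers $i_q$ for $q\in S$. Add the inequalities \eqref{eq:basic} for the points $\sigma z_p$, $\sigma\in G$, with all $s_\fq=1/2$. By invariance, the pairing of $z_p$ with $z_p-\gamma_q^{i_q}z_p$ for the new form is half the squared norm of the latter. Hence
\[
\frac1{16}\sum_{q\in S}\lambda(q)\,\|z_p-\gamma_q^{i_q}z_p\|^2\le2\big(4\hh(z)+1\big)\|z_p\|^2 .
\]
The average of $\|z_p-\gamma_q^iz_p\|^2$ over $i$ is $2\|(1-\pi_q)z_p\|^2$. Averaging over all the $i_q$, we get
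\[
\sum_{T\subset S}\lambda(T)\,\|\pi_Tz_p\|^2\le\frac C4\,\|z_p\|^2 .
\]
It follows that $\frac34\|z_p\|^2\le\|\Pi z_p\|^2\le\|z_p\|^2$. The middle term is also the pairing of $\Pi z_p$ with $z_p$.

Now add the inequalities \eqref{eq:small} for the pairs $(\sigma\Pi z_p,\sigma z_p)$, $\sigma\in G$. This gives
\[
\frac{\lambda(\ell)}4\,\|z_p\|^2\le2\big(\hh(\Pi z_p)+\varepsilon\big)\|z_p\|^2 .
\]
Since $\|z_p\|>0$ and $\Pi$ does not depend on $\varepsilon$, we conclude that $\hh(\Pi z_p)\ge\lambda(\ell)/8$.

The form $\hh$ is also $G$-invariant, and $(1-\gamma_p)\pi_T=0$ when $p\notin T$. Therefore
\[
\frac{\lambda(\ell)}8\le\hh(\Pi z_p)\le4\sum_{T\ni p,\ \lambda(T)\le C}\hh(\pi_Tz).
\]
Multiplying by $\lambda(p)$ and summing over $p\in S$, we obtain
\[
\frac{\lambda(\ell)}8\,\lambda(S)\le4\sum_{\lambda(T)\le C}\lambda(T)\,\hh(\pi_Tz)\le4C\,\hh(z).
\]
This bounds $\lambda(S)$ independently of $S$.
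\end{proof}

\section{Torsion and transcendental points}\label{sec:torsion}

To use Proposition~\ref{prop:III} we need a submodule of $A(\Omega)$ without nonzero algebraic points. Its construction relies on a bound for the torsion of the fibres.

\subsection{Bounding the torsion}

\begin{lemma}\label{lem:separated}
Let $A$ be moving and $p$ a good prime. For almost all $j$ there is a place $w\mid p$ of $\Kc$ such that $d_w(P,Q)>p^{-1/(p-1)}$ for any two distinct points $P,Q\in\cA_{\zeta_j}(\Kc)$ of finite order prime to $p$.
\end{lemma}

\begin{proof}
Fix a prime $\fp\mid p$ of $K$ with local ring $O$. Consider the graph of $[p]\times[p]$ on $A\times A$, and its closure in $(\PP^r)^4$ over $O[t]$. On this closure, let $I$ and $I'$ be the ideal sheaves induced by the diagonals of the first two and of the last two factors. Over $R_\fp$ we have $I'\subset pI+I^2$, since $[p]$ acts as multiplication by $p$ on the conormal sheaf of the zero section of an abelian scheme. Hence there is $f\in O[t]$, nonzero modulo $\fp$, with $fI'\subset pI+I^2$. For $w\mid\fp$ and $P,Q\in\cA_{\zeta_j}(\Kc)$ this gives
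\[
|f(\zeta_j)|_w\,d_w(pP,pQ)\le\max\{p^{-1},d_w(P,Q)\}\,d_w(P,Q).
\]

The mean of $\log|f|$ over the $\fp$-adic Galois orbit of $\zeta_j$ tends to the logarithm of the Gauss norm of $f$, which is $0$. This is the non-Archimedean logarithmic equidistribution of torsion points \cite[Theorem~4.3]{GS}, deduced there from \cite{TV,CL}. So for almost all $j$ there is $w\mid\fp$ with $|f(\zeta_j)|_w>p^{-1/(p-1)}$.

At such a place, $0<d_w(P,Q)\le p^{-1/(p-1)}$ implies that $d_w(pP,pQ)<d_w(P,Q)$. For distinct points of order prime to $p$, the sequence $d_w(p^iP,p^iQ)$ is positive and periodic, so it cannot be strictly decreasing.
\end{proof}

\begin{proposition}\label{prop:torsion}
There is an integer $\nu\ge1$ that kills the torsion subgroup of $\cA_{\zeta_j}(\Kc)$ for almost all $j$.
\end{proposition}

\begin{proof}
For $n=0$ this is Ribet's theorem \cite{Rib}, so let $A$ be moving. Let $p$ be a good prime and $T_j$ the group of points of $\cA_{\zeta_j}(\Kc)$ of finite order prime to $p$. It suffices to show that $\lim_j\#T_j$ is finite, and then to use two different primes.

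Suppose that this limit is infinite, and enumerate the algebraic points of $A(\Omega)$ as $a^{(1)},a^{(2)},\dots$. Choose $x_j\in T_j$ different from $a_j^{(i)}$ for all $i<\min\{j,\#T_j\}$. This defines a transcendental point $x$ with $\hh(x)=0$. By \eqref{eq:inertia} and Lemma~\ref{lem:separated}, the prime $p$ is not of type~III for $x$. This contradicts Proposition~\ref{prop:I-II} with $S=\{p\}$.
\end{proof}

In particular, a point $x\in A(\Omega)$ is algebraic if almost all the $x_j$ are torsion.

\subsection{A module of transcendental points}

\begin{lemma}\label{lem:module}
Suppose that some $x\in A(\Omega)$ has infinite orbit under $H$. Then $A(\Omega)$ has a nonzero $\ZZ[H]$-submodule whose nonzero elements are all transcendental.
\end{lemma}

\begin{proof}
Let $\nu$ be as in Proposition~\ref{prop:torsion}. The degree of $x_j$ over $K(\zeta_j)$ tends to infinity, and hence so does that of $\nu x_j$. On the other hand, the terms of each algebraic point $a^{(i)}$ have bounded degree over $K(\zeta_j)$. We can therefore choose $i_j\to\infty$ such that $\nu x_j$ is not defined over the field generated by $a_j^{(1)},\dots,a_j^{(i_j)}$ over $K(\zeta_j)$. This gives $\gamma\in H$ that fixes every algebraic point and does not fix $\nu x$.

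The group $\nu(\gamma-1)A(\Omega)$ is nonzero, and it is a submodule because $H$ is abelian. Suppose that one of its elements $a=\nu(\gamma-1)y$ is algebraic. Then $\gamma a=a$, so for almost all $j$ we have
\[
\gamma_j^k(\nu y_j)=\nu y_j+ka_j\qquad\text{for all }k\ge1 .
\]
The Galois orbit of $\nu y_j$ is finite, so $a_j$ is torsion. Then $(\gamma_j-1)y_j$ is torsion too. It is thus killed by $\nu$, which means that $a=0$.
\end{proof}

\section{Main results}\label{sec:main}

We can now prove Theorem~\ref{thm:algebraic} and derive from it the statements of the introduction.

\subsection{Proof of Theorem~\ref{thm:algebraic}}

We may enlarge $K$, and we may replace $\zeta_j$ by any choice of $m$-th roots, which again form a generic sequence of torsion points. A point is algebraic if and only if its image under an isogeny is. Multiplicatively independent monomials in the $\zeta_j$ also form a generic sequence of torsion points. By Proposition~\ref{prop:reduction}, we can thus assume that $A$ is moving or that $n=0$.

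Suppose that $x\in A(\Omega)$ is transcendental. We first show that $Hx$ is infinite. For $n=0$ this follows from Northcott's theorem. If $A$ is moving, Proposition~\ref{prop:I-II} shows that the primes of types I and II for $x$ form a sparse set, so those of type~III do not. For $x'\in Hx\setminus\{x\}$, the bound \eqref{eq:inertia} and the product formula give
\[
\sum_{p}\lambda(p)\le\lim_j\big(\h(x_j)+\h(x'_j)\big)+\log2 ,
\]
where the sum is over the primes of type~III with $\gamma_px=x'$. Hence $\gamma_px$ takes infinitely many values as $p$ runs over the primes of type~III.

Let $\mathcal N$ be the submodule given by Lemma~\ref{lem:module} and $y\in\mathcal N\setminus\{0\}$. We next construct a nonzero element $z\in\mathcal N$ that is $\ell$-adically small for some good prime $\ell$.

Suppose that there is a prime $\ell$ of type~III for $y$, and set $z=\gamma_\ell y-y\ne0$. For $\theta\in\ZZ[H]$ we have $\theta z=\gamma_\ell(\theta y)-\theta y$, and the terms of $\theta y$ are defined over the same fields $K_j$ as those of $y$. So $z$ is $\ell$-adically small by \eqref{eq:inertia}.

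If there is no such prime, then $n=0$ by Proposition~\ref{prop:I-II}, and every good prime $\ell$ is of type~I for $y$. Fix one of them. Let $\Phi$ be the product of the characteristic polynomials of Frobenius of the reductions of $A$ at the primes of $K$ above $\ell$, and set $z=\Phi(\gamma_\ell)y$. The terms of each element of $\ZZ[H]z$ reduce to the origin at all places above $\ell$, and they are defined over fields unramified at $\ell$. So $z$ is $\ell$-adically small. By Weil's theorem, no root of $\Phi$ is a root of unity. Hence $z=0$ would force almost all $y_j$ to be torsion, and $y$ to be algebraic. Thus $z\ne0$.

Finally, classify the good primes with respect to $z$. Those of types I and II form a sparse set by Proposition~\ref{prop:I-II}, and so do those of type~III by Proposition~\ref{prop:III}. This is impossible, since the set of good primes is not sparse.\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:irregularity}}

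We use the theorem of Dvornicich and Zannier in the following form \cite[Theorem~1]{DZ}. Let $\pi\colon Y\to\TT$ be a dominant and generically finite morphism over $K$, with $Y$ geometrically integral. If the points of $Y(\Kc)$ above torsion points are Zariski dense, then there is a birational map $\iota\colon\TT\dashrightarrow Y$ over $\Qb$ such that $\pi\circ\iota$ is an isogeny.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After shrinking $U$ and replacing the polarization by a multiple, we may assume that $\cA\subset\PP^r_U$. Let $\Sigma$ be the set of points of $\cA(\Kc)$ that lie above torsion points and have $\hh\le B$. Consider the finitely many irreducible components of its closure in $\cA_{\Qb}$. Those that do not dominate $\TT$ are discarded by shrinking $U$.

Let $Y$ be one of the others, and enlarge $K$ so that $Y$ is defined over it. As $\Qb$ is countable, $\Sigma\cap Y$ contains a sequence that is generic in $Y$. Its image in $\TT$ is a generic sequence of torsion points. By \eqref{eq:tate}, it defines an $\Omega$-point of the generic fibre of $\cA$, with residue field $K(Y)$. Theorem~\ref{thm:algebraic} shows that $Y\to\TT$ is generically finite.

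The theorem of Dvornicich and Zannier now applies to $Y$. Every isogeny of $\TT$ is a factor of $[m]$ for all sufficiently divisible $m$. For such $m$, we get a rational section of $[m]^*\cA$ whose image contains a dense open subset of $Y$. The complement of this open subset has dimension less than $n$, so it does not dominate $\TT$. It remains to take a common $m$ for all the components and to shrink $U$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregularity}]
A generic sequence in the given set yields an embedding $K(Y)\subset\Omega$ over $K(t)$. Let $F_1$ be the algebraic closure of $K(t)$ in $K(Y)$, and $X$ a smooth projective variety over $F_1$ with function field $K(Y)$. We have to show that its Albanese variety $A_1$ is zero.

Suppose that it is not. The Albanese torsor of $X$ has a finite morphism to $A_1$, so there is a transcendental point in $A_1(K(Y))$. Let $A$ be the Weil restriction of $A_1$ from $F_1$ to $K(t)$. The group
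\[
A(K(Y))=A_1\big(F_1\otimes_{K(t)}K(Y)\big)
\]
has $A_1(K(Y))$ as a direct factor, so it also contains a transcendental point. This contradicts Theorem~\ref{thm:algebraic}.
\end{proof}

\subsection{Some consequences}

By induction on the dimension of the base, we obtain a statement without exceptional parameters.

\begin{corollary}\label{cor:uniform}
For each $B\ge0$ there is $C$ such that
\[
\#\{P\in\cA_\zeta(\Kc):\hh(P)\le B\}\le C
\]
for every torsion point $\zeta\in U(\Qb)$.
\end{corollary}

\begin{proof}
For $\zeta\in U_0$, Theorem~\ref{thm:main} gives the bound $km^n$. This settles the case $n=0$. By Laurent's theorem \cite{Lau}, the remaining torsion points lie in finitely many translates of proper subtori by torsion points. After enlarging $K$, we apply the inductive hypothesis to the restriction of $\cA$ to each translate that meets $U$.
\end{proof}

\begin{example}
Consider the elliptic curves $y^2=x^3+ax+b$, where $a$ and $b$ are cyclotomic integers all of whose conjugates have absolute value at most $B$. By Loxton's theorem \cite{Lox}, both $a$ and $b$ are sums of boundedly many roots of unity. These curves are thus fibres above torsion points in finitely many families. By Corollary~\ref{cor:uniform}, the number of their points over $\QQ^{\mathrm{ab}}$ of N\'eron--Tate height at most $B$ is bounded in terms of $B$ alone.
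\end{example}

\begin{example}\label{ex:legendre}
Let $\cA$ be the Legendre family $y^2=x(x-1)(x-t)$. For even $m$, its pullback under $[m]$ is an elliptic surface over $\PP^1$ with two fibres of type $\mathrm I_{2m}$ and $m$ fibres of type $\mathrm I_2$. Its Euler number is $6m$, and so $h^{1,1}=5m$. The zero section and the components of the fibres already span a lattice of rank
\[
2+2(2m-1)+m=5m .
\]
By the Shioda--Tate formula, all its sections are torsion.

Theorem~\ref{thm:main} then shows that, given $B$, for all but finitely many roots of unity $\zeta$ every non-torsion point of $y^2=x(x-1)(x-\zeta)$ over $\QQ^{\mathrm{ab}}$ has N\'eron--Tate height larger than $B$.
\end{example}

\appendix

\section{Proof of the reduction}\label{sec:appendix}

We prove Proposition~\ref{prop:reduction}. Over the union of the fields $\Qb(t^{1/m})$, the abelian variety $A$ is isogenous to a product of simple ones, and this decomposition is defined for some finite $m$. So we may assume that $A$ is simple over all these fields.

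Let $\TT''$ be the identity component of the stabilizer of $\Delta=\Delta(A)$. After a monomial change of coordinates we have $\TT=\TT'\times\TT''$ and $\Delta=\Delta'\times\TT''$, where $\Delta'$ has finite stabilizer in $\TT'$. It suffices to show that, after pulling back by an isogeny of $\TT''$, the abelian variety $A$ comes from an abelian variety $A'$ over $\Qb(\TT')$. Indeed, $A'$ is then defined over $\Qb$ if $\TT'$ is trivial. Otherwise it inherits the simplicity property of $A$ and has $\Delta(A')=\Delta'$, so it is moving.

Spread $A$ out to an abelian scheme $\cA$ over an open subset $U$ of $\TT\setminus\Delta$, and consider the local system of first homology groups on $U(\mathbb C)$. Its local monodromy is trivial around the divisors of good reduction. Hence the monodromy representation factors through
\[
\pi_1(\TT\setminus\Delta)=\pi_1(\TT'\setminus\Delta')\times\pi_1(\TT'').
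\]
By Deligne's theorem \cite[Corollaire~4.2.9]{Del}, the Zariski closure of its image has semisimple identity component, and therefore finite centre. The factor $\pi_1(\TT'')$ is central, so it has finite image. After an isogeny of $\TT''$ we can assume that it acts trivially.

Choose $b\in\TT''(\Qb)$ such that $\TT'\times\{b\}$ meets $U$, and let $\cA'$ be the restriction of $\cA$ to this slice. On their common domain of definition, $\cA$ and the pullback of $\cA'$ under the projection to $\TT'$ have isomorphic local systems, by an isomorphism that is the identity along the slice. A morphism between such local systems that is induced by a homomorphism on one fibre is induced by a homomorphism of abelian schemes, see \cite{Gro} and \cite[Sections~4.1 and~4.4]{Del}. The two generic fibres are thus isomorphic over $\mathbb C(t)$. They are then isomorphic over $\Qb(t)$, since homomorphisms of abelian varieties do not change under regular field extensions.\qed

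\end{document}
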